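# A short proof of absolute continuity for skew products of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiedra de Aldecoa proved that a skew product of compact Lie groups has purely absolutely continuous spectrum in the subspace of a representation, provided that the cocycle has a Dini-continuous derivative along the flow and a matrix related to its degree is positive. The known proofs pass through the limiting absorption principle of Mourre theory. We prove the full theorem without it. One resolvent identity produces a bounded observable, a weighted arctangent of the derivative along the flow, which increases under the dynamics. A telescoping sum then shows that correlations are square-summable on a dense set.

## 1. The theorem

Let $X$ and $G$ be compact Lie groups with normalised Haar measures. Let $(F_t)$ be a smooth measure-preserving flow on $X$, and let $\phi:X\to G$ be continuous. The skew product is
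$$T_\phi(x,g)=(F_1x,\;g\,\phi(x)).$$

Fix an irreducible unitary representation $\pi$ of $G$ of dimension $d$, and an index $j\le d$. Put $\Phi=\pi\circ\phi$. By Schur orthogonality, $u\mapsto\sqrt d\,\sum_k u_k\otimes\pi_{jk}$ identifies $L^2(X;\mathbb C^d)$ with a closed subspace $\mathcal H^{(\pi)}_j$ of $L^2(X\times G)$. Since $\pi(g\phi(x))=\pi(g)\Phi(x)$, the Koopman operator of $T_\phi$ acts on this subspace as the unitary operator $U=U_{\pi,j}$ given by
$$Uu=\Phi\cdot(u\circ F_1).$$

Let $H$ be the self-adjoint operator on $L^2(X)$ with $e^{itH}v=v\circ F_t$, so that $H$ is $-i$ times the Lie derivative. Write $\dot\Phi$ for the Lie derivative of $\Phi$. Fix real numbers $a_1,\dots,a_d$ and put $D=\operatorname{diag}(a_1,\dots,a_d)$. Let $A$ be the self-adjoint closure of $\bigoplus_k a_kH$. We identify matrix functions with multiplication operators and set
$$M=-iD\dot\Phi\Phi^*,\qquad M_N=\frac1N\sum_{n=0}^{N-1}U^nMU^{-n},\qquad A_N=\frac1N\sum_{n=0}^{N-1}U^nAU^{-n}.$$
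Thus $M_N$ is the matrix function $\frac1N\sum_{n<N}\Phi^{(n)}(M\circ F_n)\Phi^{(n)*}$, where $\Phi^{(n)}=\Phi\,(\Phi\circ F_1)\cdots(\Phi\circ F_{n-1})$.

**Theorem 1** (Tiedra de Aldecoa [T1, Theorem 3.5]). *Assume the following.*

- **(H1)** *$\dot\Phi$ exists, and $\omega(t)=\|\dot\Phi\circ F_t-\dot\Phi\|_{L^\infty}$ satisfies $\int_0^1\omega(t)\,dt/t<\infty$.*
- **(H2)** *$D\Phi=\Phi D$, that is, $(a_k-a_\ell)\Phi_{\ell k}\equiv0$ for all $k,\ell$.*
- **(H3)** *For some $N\ge1$, the infimum $\lambda_{*,N}$ of the eigenvalues of the matrices $M_N(x)$, $x\in X$, is positive.*

*Then $U^*[A_N,U]\ge\lambda_{*,N}$, and $U$ has purely absolutely continuous spectrum.*

The matrices $M(x)$ and $M_N(x)$ are Hermitian, because $\dot\Phi\Phi^*$ is skew-Hermitian and commutes with $D$. As in [T1], $\dot\Phi$ is continuous; Remark 2 below checks that this follows from (H1).

This is the main theorem of [T1]. The "nonzero determinant" condition in the abstract of that paper is its interpretation of (H3) in terms of the degree [T1, Remark 3.6]. The case $N=1$ is [T1, Theorem 3.4].

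## 2. Earlier proofs and what is new

Theorem 1 continues work of Anzai [An], Iwanik, Lemańczyk and Rudolph [ILR], and Frączek [Fr] on cocycles over rotations.

**The original proof.** In [T1] one checks that $U$ lies in the regularity class $C^{1+0}(A_N)$ and then applies the Mourre theorem for unitary operators of Fernández, Richard and Tiedra de Aldecoa [FRT]. That theorem uses a virial theorem and Cayley transforms to reduce to Sahbani's limiting absorption principle [Sa]. The latter is proved by Mourre's method of differential inequalities [Mo]. The sequel [T2] also relies on [FRT].

**The most direct known route.** Astaburuaga, Bourget and Cortés [ABC] and, recently, Kruse [Kr] apply Mourre's method directly to unitary operators, in the larger class $\mathcal C^{1,1}(A)$. This avoids the Cayley transform. Even when the commutator is globally positive, as it is here, this route has the following steps:

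1. Approximate $U$ by non-unitary operators $U_\varepsilon$.
2. Prove invertibility and quadratic estimates for $1-zU_\varepsilon^*$.
3. Derive and integrate a nonlinear differential inequality in $\varepsilon$, uniformly in $z$.
4. Let $\varepsilon\to0$ and $|z|\to1$, and recover the spectral measure from the resolvent.

**Other methods.** Golénia and Jecko [GJ] and Gérard [Ge] prove the self-adjoint limiting absorption principle by commutator expansions for bounded functions of $A$. They assume two commutators, which here would mean two derivatives of $\Phi$. Simonelli [Si] treats abelian skew products whose derivative is Lipschitz along the flow. These results do not cover (H1).

**What is new.** We replace the limiting absorption principle by Lemma 2 below. This is an operator inequality in which $U$ does not appear, and its proof consists of one identity and an integrating factor. To my knowledge, the lemma and the resulting proof of Theorem 1 are new.

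The proof uses no resolvent of $U$, no regularisation, no spectral cutoff and no small parameter. It also needs no regularity theory for the averaged operator $A_N$. Beyond elementary analysis, it uses the spectral theorem, Stone's theorem, and the fact that a measure on the circle with square-summable Fourier coefficients has an $L^2$ density.

**Borrowed ideas.** Deducing absolute continuity from a *bounded* increasing observable is the classical argument of Putnam [Pu] and Kato [Ka]. Looking for this observable among functions of $A$ is the idea used in [GJ, Ge]. Absorbing an error that is integrable over scales goes back to [Mo]. The operator $A$ and the relation $[A,U]=MU$ come from [T1], and we rederive that relation. The Mourre theorems above also handle commutators that are only locally positive, which Theorem 1 does not require and which we do not address.

## 3. A bounded increasing observable

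In this section $A$ is any self-adjoint operator on a Hilbert space. Call a bounded operator $K$ **Dini** if
$$\int_0^1\big\|[e^{itA},K]\big\|\,\frac{dt}t<\infty .$$
We write $\operatorname{Re}B=(B+B^*)/2$ and $\operatorname{Im}B=(B-B^*)/(2i)$.

**Lemma 2.** *Let $K$ be a self-adjoint Dini operator with $K\ge\kappa>0$. Then there is a bounded Borel function $f:\mathbb R\to\mathbb R$ such that*
$$f(A)-f(A-K)\ \ge\ \kappa\,(1+A^2)^{-1}.$$

The function $f$ will be $\arctan x=\int_1^\infty\frac{x}{s^2+x^2}\,ds$ with a bounded weight inserted in the integral.

*Proof.* For $s\ge1$ put
$$R=(s-iA)^{-1},\qquad S=\big(s-i(A-K)\big)^{-1},\qquad Q=sR^*KR .$$
Then $R$ is normal, $\|R\|,\|S\|\le1/s$, and $R+R^*=2sR^*R$.

The resolvent identities $R-S=iSKR=iRKS$ give $R-S=iRKR+RKSKR$. Also $R'=-R^2$, where the prime denotes the norm derivative in $s$. Hence
$$\operatorname{Im}(R-S)=\operatorname{Re}(RKR)+\operatorname{Im}(RKSKR),$$
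$$Q'=R^*KR-2s\operatorname{Re}(R^*KR^2).$$
Add these two equations and use $RKR+R^*KR=2sR^*RKR$. This gives
$$\operatorname{Im}(R-S)+Q'=2s\operatorname{Re}\big(R^*[R,K]R\big)+\operatorname{Im}(RKSKR).\tag{1}$$

For every vector $u$ we have $\|R^*u\|=\|Ru\|$ and $\kappa s\|Ru\|^2\le\langle u,Qu\rangle$. So (1) implies
$$\operatorname{Im}(R-S)+Q'\ge-\delta(s)\,Q,\qquad\text{where}\quad\delta(s)=\frac1\kappa\Big(2\|[R,K]\|+\frac{\|K\|^2}{s^2}\Big).\tag{2}$$
The continuous function $\delta$ is integrable on $[1,\infty)$. Indeed $R=\int_0^\infty e^{-st}e^{itA}\,dt$, and therefore
$$\int_1^\infty\|[R,K]\|\,ds\le\int_0^\infty e^{-t}\,\big\|[e^{itA},K]\big\|\,\frac{dt}t<\infty .$$

Thus the integrating factor $w(s)=\exp\int_1^s\delta$ is bounded, and (2) becomes
$$w\operatorname{Im}(R-S)\ge-(wQ)'.\tag{3}$$
Integrate over $[1,L]$. Since $\operatorname{Im}(s-ix)^{-1}=x/(s^2+x^2)$, we obtain
$$f_L(A)-f_L(A-K)\ge Q(1)-w(L)Q(L),\qquad f_L(x)=\int_1^L\frac{w(s)\,x}{s^2+x^2}\,ds .$$
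We have $|f_L(x)|\le w(\infty)\,|\arctan x|$. As $L\to\infty$, the functions $f_L$ converge pointwise and boundedly to a function $f$, so the left side converges strongly to $f(A)-f(A-K)$. On the right, $\|Q(L)\|\le\|K\|/L\to0$ and $Q(1)\ge\kappa(1+A^2)^{-1}$. ∎

**Corollary 3.** *Let $U$ be unitary. Suppose that $U^NAU^{-N}=A-K$ for some $N\ge1$, with $K$ as in Lemma 2. Then $U$ has purely absolutely continuous spectrum.*

*Proof.* Fix a vector $u$ and put $b_n=\langle U^nu,f(A)U^nu\rangle$. Since $f(A-K)=U^Nf(A)U^{-N}$, Lemma 2 gives
$$\kappa\,\|(1+A^2)^{-1/2}U^nu\|^2\le b_n-b_{n-N}.$$
The right side telescopes, and $|b_n|\le\|f\|_\infty\|u\|^2$. Hence
$$\sum_{n\in\mathbb Z}\|(1+A^2)^{-1/2}U^nu\|^2\le\frac{2N\|f\|_\infty}{\kappa}\,\|u\|^2 .$$
If $u\in\operatorname{Dom}A$, then
$$|\langle u,U^nu\rangle|\le\|(1+A^2)^{1/2}u\|\;\|(1+A^2)^{-1/2}U^nu\|.$$
So the spectral measure of $u$ has square-summable Fourier coefficients and is absolutely continuous. The spectral projection of $U$ on any Lebesgue-null Borel set therefore vanishes on the dense subspace $\operatorname{Dom}A$, and hence is zero. ∎

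## 4. Proof of Theorem 1

We check the hypotheses of Corollary 3 with $K=NM_N$.

The group $W_t=e^{itA}$ acts by $(W_tu)_k=u_k\circ F_{a_kt}$. It commutes with $D$ and with $V:u\mapsto u\circ F_1$. If a continuous matrix function $\Psi$ commutes with $D$, then $\Psi_{k\ell}=0$ unless $a_k=a_\ell$. Consequently
$$W_t\Psi=\Psi_tW_t,\qquad\text{where }(\Psi_t)_{k\ell}=\Psi_{k\ell}\circ F_{a_kt}.\tag{4}$$
By (H2), this applies to $\Phi$, $\Phi^*$ and $\dot\Phi$.

**The commutation relation.** Since $U=\Phi V$, equation (4) gives $UW_tU^*=\Phi\,(\Phi^*)_t\,W_t$. Because $\dot\Phi$ is continuous and $X$ is compact, we have, uniformly on $X$ as $t\to0$,
$$\frac{\Phi\,(\Phi^*)_t-1}{t}\longrightarrow\Phi D\dot\Phi^*=-D\dot\Phi\Phi^*=-iM.$$
Thus $t^{-1}(UW_tU^*-W_t)\to-iM$ strongly. The generators of the groups $UW_tU^*$ and $W_t$ therefore have the same domain, and $UAU^*=A-M$. Iterating gives
$$U^nAU^{-n}=A-nM_n\qquad(n\ge1).\tag{5}$$
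In particular $A_N$ is self-adjoint on $\operatorname{Dom}A$, and on this domain
$$A_N-UA_NU^*=\frac1N\big(A-U^NAU^{-N}\big)=M_N.$$
Hence $U^*[A_N,U]=U^*M_NU\ge\lambda_{*,N}$, which is the first assertion.

**The Dini condition.** The Dini operators form a $*$-algebra, by the Leibniz rule and the equality $\|[W_t,B^*]\|=\|[W_t,B]\|$. This algebra contains $D$ and $V$. For $\Psi$ as in (4),
$$\|[W_t,\Psi]\|=\|\Psi_t-\Psi\|_\infty\le\sum_k\|\Psi\circ F_{a_kt}-\Psi\|_\infty .$$
For $\Psi=\Phi$ the right side is $O(t)$. For $\Psi=\dot\Phi$ it is $\sum_k\omega(a_kt)$, and $\omega$ is even, bounded and satisfies (H1). So the algebra contains $\Phi$ and $\dot\Phi$, and hence $U$, $M$ and $M_N$.

By (5) and (H3), Corollary 3 applies with $K=NM_N$ and $\kappa=N\lambda_{*,N}$. Thus $U$ has purely absolutely continuous spectrum. ∎

## 5. Two remarks

**Remark 1 (the smoothness estimates are retained).** Integrate (3) from $r\ge1$ instead of from $1$, and use $Q(r)\ge\frac{\kappa}{2r}\mathbf 1_{[-r,r]}(A)$. The same telescoping gives
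$$\sum_{n\in\mathbb Z}\|\mathbf 1_{[-r,r]}(A)\,U^nu\|^2\le C\,r\,\|u\|^2,$$
with $C$ independent of $r$ and $u$. Multiply by $r^{-2\sigma}$ and sum over $r=1,2,4,\dots$. For every $\sigma>1/2$ this yields
$$\sum_{n\in\mathbb Z}\|(1+A^2)^{-\sigma/2}U^nu\|^2\le C_\sigma\|u\|^2.$$
This is the range of weights that [FRT, Proposition 2.9] obtains from the limiting absorption principle.

**Remark 2 (continuity of $\dot\Phi$).** Suppose only that $\dot\Phi$ exists at every point and satisfies (H1). By Fubini's theorem, almost every $x$ satisfies $\|\dot\Phi(F_rx)-\dot\Phi(x)\|\le\omega(r)$ for almost every $r\in[0,1]$. For such $x$, the everywhere differentiable function $r\mapsto\Phi(F_rx)$ has an integrable derivative, so the fundamental theorem of calculus applies. Hence, as $t\downarrow0$,
$$\Big\|\frac{\Phi\circ F_t-\Phi}t-\dot\Phi\Big\|_{L^\infty}\le\frac1t\int_0^t\omega(r)\,dr\le\int_0^t\omega(r)\,\frac{dr}r\longrightarrow0 .$$
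The difference quotients are continuous and Haar measure has full support, so they are uniformly Cauchy. Their pointwise limit $\dot\Phi$ is therefore continuous.
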